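# Exclusive Nonlinear Time-Reversal onto Many Identical Elements with a Single Antenna

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear time-reversal mirror returns a signal to a hidden nonlinear element, but identical elements share the reconstruction. We show theoretically that a single antenna can address them one at a time. From the intermodulation of $2L$ equally spaced tones, linear algebra recovers the separate transfer functions of up to $L$ elements with cubic nonlinearity. These give waveforms that reconstruct on any chosen element with exactly zero field on the others at the focal time. The method succeeds with probability one in the random coupling model of a lossy chaotic cavity, needs no direct path, and attains the largest number of elements possible for a blind method on those tones. We also prove stability against measurement errors when tones are added, and extend the result to diodes coupled through their second harmonics.

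---

In a ray-chaotic enclosure, the transmission between two points fluctuates strongly with frequency, and the fluctuations differ for every pair of points. Bandwidth can therefore take the place of aperture. A time-reversal mirror exploits this by recording the reverberation (sona) of a pulse and retransmitting it backwards, and one antenna is enough to refocus the wave on its source [1].

Frazier, Taddese, Antonsen and Anlage showed that this source can be a nonlinear element at an unknown location [2]. They filtered a diode's intermodulation product from the sona, time-reversed it, and observed a reconstruction at the diode and none at the original transmitter. Passive elements and open environments followed [3]. The method has two restrictions. The short reconstruction in Ref. [2] relies on a direct path from the transmitter to the diode. Also, several elements radiate into the same band, so their sonas are recorded, and reversed, as a sum.

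Later work separates targets with additional resources. Roman *et al.* obtained a 10.1:1 power ratio in simulations of two diodes with different nonlinearities [4]. Decomposition of the time-reversal operator distinguishes nonlinear scatterers, but no more of them than the array has antennas [5]. Goïcoechea *et al.* focus optimally on a nonlinear target by measuring an array's scattering matrix at two powers [6]. Nonlinear feedback and scattering-tensor methods use many spatial channels [7], and other recent methods require a target that changes or can be switched [8]. Nonlinearity is also known to increase the number of directions that a radar array can identify [9]. Mathematically, the closest work concerns parallel Wiener–Hammerstein systems, whose branches are fitted to Volterra kernels by nonconvex optimization [10], and the recovery of several signals from mixed higher-order spectra [11].

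Here we remove both restrictions with one antenna and passive elements, which may be identical. To our knowledge this is the first guarantee of exact separation in that setting. The results are analytical, and we report no experiments or simulations.

Consider a static, reciprocal enclosure containing the antenna and $K$ one-port nonlinear elements. The antenna transmits amplitudes $x_n$ on a narrow comb $\omega_n=\omega_0+n\Delta$, $n=1,\dots,N$. It records the returning amplitudes $y_n$, including the intermodulation lines outside the comb. We count the small-signal admittance of each element as part of the linear system. The voltage $v_k$ on element $k$ and its remaining nonlinear current $j_k$ then obey

$$v_k(n)=g_k(n)x_n+\sum_l\Gamma_{kl}(n)j_l(n),\qquad y_n=S(n)x_n+\sum_k g_k(n)j_k(n).\tag{1}$$

Reciprocity puts the same transfer function $g_k$ in both equations. It includes all absorption and all linear multiple scattering among the elements.

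For the envelopes $v_k(t)=\sum_n v_k(n)e^{-in\Delta t}$ we take $j_k=\gamma_k|v_k|^2v_k+O(|v_k|^5)$, with $\gamma_k\ne0$. This describes a Kerr element, an antiparallel diode pair, or a diode whose even-order products are terminated locally in frequency-flat loads. Diodes that radiate their second harmonic are treated later. None of $g$, $\Gamma$, $S$, $\gamma$ or $K$ is known.

Iterating Eq. (1) once gives

$$y_q=S(q)x_q+\sum_{m+n-p=q}T(m,n,p)\,x_mx_nx_p^*+O(|x|^5),$$

$$T(m,n,p)=\sum_{k=1}^K\gamma_k\,g_k(m)\,g_k(n)\,g_k^*(p)\,g_k(m+n-p).\tag{2}$$

Each $T(m,n,p)$ is a Taylor coefficient of the response, measurable with at most three tones. The coupling $\Gamma$ first enters at fifth order.

We call a waveform *exclusive* to element $k$ if its linear field at the focal time, $\sum_n g_l(n)x_n$, is nonzero for $l=k$ and zero for every $l\neq k$. "Almost every" refers to Lebesgue measure on the values $g_k(n)$.

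**Theorem 1.** *Let $N=2L$.*

*(a) If $K\le L$, then for almost every $g$ the procedure below obtains from $T$ the number $K$ and, up to relabeling, each $g_k(1),\dots,g_k(N)$ up to a factor $\lambda_k(\pm1)^n$. It yields an exclusive waveform for every element.*

*(b) If $K>L$, no rule that selects a waveform on the comb from the measured responses to the comb yields an exclusive waveform for almost every $g$.*

The exceptional set has probability zero in a chaotic cavity, even when neighboring tones are correlated. In the random coupling model [12], the impedance between ports (with the antenna as port 0) is

$$Z_{kl}(\omega)=f_k(\omega)f_l(\omega)\sum_\mu\frac{\phi_{k\mu}\phi_{l\mu}}{\zeta(\omega)-\omega_\mu^2},\qquad \zeta=\omega^2(1+i/Q).$$

The coupling factors $f_k$ are nonzero and the $\phi_{k\mu}$ are independent real Gaussians. Take finite $Q$ and finitely many distinct modes, at least twice as many as the frequencies involved. With diagonal load admittances $Y$, the function $g_k$ is a fixed nonzero multiple of $[(1+ZY)^{-1}Z]_{k0}$, and so is rational in $\phi$.

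Choose all $\phi_{0\mu}$ small and nonzero, and linearize about $\phi_{k\mu}=0$ for $k\ge1$. There $g_k\propto Z_{k0}/(1+Y_0Z_{00})$. The rows $1/(\zeta(\omega_n)-\omega_\mu^2)$ and their complex conjugates form a Cauchy matrix with distinct nodes, which has full row rank. The differential of $\phi\mapsto g$ is therefore onto at one point, and by rationality almost everywhere. It follows that $g$ has a probability density.

We will repeatedly use one elementary fact. If $\pi_1,\dots,\pi_K$ are distinct monomials in the values of a transfer function and their conjugates, then

$$\det[\pi_i(g_k)]_{i,k=1}^K\neq0\quad\text{for almost every }g.\tag{3}$$

This holds because the $K!$ terms of the determinant are distinct monomials, and a nonzero polynomial in $g,g^*$ vanishes only on a null set.

In the time-forward step, two pump tones $p$ and $p+d$ shift a probe tone from $n$ to $n+d$. For each shift $d$ we collect the data in a matrix $H_d(n,p)=T(p+d,n,p)$. By Eq. (2),

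$$H_d=V_d\,\mathrm{diag}(\gamma)\,W_d^{\mathsf T},\qquad V_d(n,k)=g_k(n)g_k(n+d),\quad W_d(p,k)=g_k(p+d)g_k^*(p).\tag{4}$$

The matrices $V_d$ and $W_d$ have $N$ and $N-|d|$ rows. For $|d|\le N-K$, both have rank $K$ by Eq. (3). Thus $K=\operatorname{rank}H_0$, and a singular value decomposition of $H_d$ gives an orthonormal basis $U_d$ for the range of $V_d$. We have $V_d=U_dA_d$, where the unknown invertible matrix $A_d$ still mixes the elements.

To undo the mixing we compare different shifts, in the spirit of the cross-relations used in blind channel identification [13]. For integers $M$ and $r$, we solve the linear equations

$$(U_{a-r}\,\xi_a)_b=(U_{b-r}\,\xi_b)_a,\qquad 1\le a<b\le M,\tag{5}$$

for vectors $\xi_1,\dots,\xi_M\in\mathbb C^K$. These equations contain only measured quantities. To see their meaning, let $D_a=\mathrm{diag}(g_1(a),\dots,g_K(a))$ and substitute $\xi_a=A_{a-r}D_a\theta_a$:

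$$\sum_{k=1}^K g_k(a)\,g_k(b)\,g_k(a+b-r)\,(\theta_{ak}-\theta_{bk})=0.\tag{6}$$

**Lemma.** *Let $M=2K$, and let $r=K$ or $K+1$. For almost every $g$, the solutions of Eq. (6) are exactly those with $\theta_1=\dots=\theta_M$.*

We prove the lemma after completing the procedure. Both values of $r$ involve only shifts $|d|\le K$, which are available when $N\ge2K$. Compute a basis of the solutions of Eq. (5) for the offset $r=K$, and another for $r+1$. By the lemma, their $K\times K$ blocks are

$$X_a=A_{a-r}D_aP,\qquad X'_a=A_{a-r-1}D_aP',$$

with $P$ and $P'$ invertible and independent of $a$. The unknown mixing cancels in

$$R_a=(X'_{a+1})^{-1}X_a=(P')^{-1}D_{a+1}^{-1}D_aP.$$

For $K\geq2$ we form

$$R_2^{-1}R_1=P^{-1}\,\mathrm{diag}\!\left(\frac{g_k(1)g_k(3)}{g_k(2)^2}\right)P.\tag{7}$$

The eigenvalues are distinct for almost every $g$. They depend on where the elements are and not on $\gamma_k$, which is why identical elements can be separated. As in the matrix-pencil method for tensors [14], the eigenvectors give the columns of $P^{-1}$ up to scale and order. Then $U_{a-r}X_aP^{-1}=V_{a-r}D_a$ gives the individual columns of $V_{a-r}$, up to scale and in a common order. For $K=1$ no unmixing is needed.

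Let $u_d$ and $u_{d+1}$ be the columns found for element $k$ at two consecutive shifts, with $0\le d\le N-2$. Here we may take $d=0$. If $z$ is the ratio of their unknown scales, Eq. (4) gives

$$\rho(n)\equiv\frac{u_d(n+1)}{u_{d+1}(n)}=z\,\frac{g_k(n+1)}{g_k(n)},\qquad z^2=\rho(1)\,\rho(d+1)\,\frac{u_d(1)}{u_d(2)}.\tag{8}$$

The second relation fixes $z$ up to sign. The first then determines $g_k(n)$ up to $\lambda_k(\pm1)^n$.

In the time-reversed step we transmit only on the $L$ odd tones, where each $g_k$ is now known up to a constant. Sending $x=g_k^*$ would reproduce an ordinary time-reversal mirror with an ideal pulsed source at element $k$. For exact exclusivity we use the standard inverse-filter, or zero-forcing, waveform [15],

$$x^{(k)}=\Pi_k\,g_k^*,\tag{9}$$

where $\Pi_k$ projects onto the orthogonal complement of the vectors $g_l^*$, $l\ne k$. The unknown constants do not affect $\Pi_k$. The focal field is zero on every other element and equals $\|\Pi_kg_k^*\|^2$ on element $k$. This is nonzero for $K\le L$ by Eq. (3), so Theorem 1(a) follows from the lemma.

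By the Cauchy–Schwarz inequality, Eq. (9) gives the strongest focus of any exclusive waveform of equal power on these tones. Direct access to the elements could not improve it. For independent complex Gaussian $g_k(n)$, rotational invariance shows that it retains on average a fraction $1-(K-1)/L$ of the ordinary time-reversal peak intensity. A prominent pulse therefore calls for $L$ well above $K$.

It remains to explain why Eq. (6) has no spurious solutions. Regard each pair $\{a,b\}$ as an edge of a complete graph. White and Whiteley analyzed such systems through spanning trees when the coefficients of different edges are independent [16]. Our coefficients share factors, so we must rule out cancellations between trees.

*Proof of the lemma.* Relabel the tones by $n\to n-K$ if $r=K$, and by $n\to K+1-n$ if $r=K+1$. In both cases the vertices become $I_K=\{1-K,\dots,K\}$, and edge $\{a,b\}$ has weights $g_k(a)g_k(b)g_k(a+b)$. Setting $\theta_0=0$ leaves $K(2K-1)$ equations in as many unknowns. We show by induction that their determinant $\delta_K$ is a nonzero polynomial. For $K=1$ it is $\pm g_1(0)g_1(1)^2$.

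For $K\ge2$, take the Laplace expansion along the $2K-1$ columns belonging to element $K$, and write $h=g_K$. A minor in these columns is a weighted minor of the graph's incidence matrix. It vanishes unless its edges form a spanning tree, in which case it equals $\pm\prod h(a)h(b)h(a+b)$ over that tree.

Choose the tree that joins $K$ to $1,\dots,K-1$, joins $1-K$ to $2-K,\dots,0$, and joins $K$ to $1-K$. Any spanning tree with the same monomial must be this one, for the following reasons.

1. For each vertex $n$ other than $1$, $K$ and $1-K$, the factor $h(n)$ occurs only once. These vertices are leaves, so no two of them are adjacent.

2. The factors $h(K+1),\dots,h(2K-1)$ can arise only from edge sums. Such an edge has two positive ends, so by step 1 it contains $1$ or $K$. If it contains $1$, its other end is $K$. These edges therefore join $K$ to $1,\dots,K-1$.

3. The factors $h(3-2K),\dots,h(-K)$, which are absent for $K=2$, likewise come from edges with two negative ends. By step 1 these edges join $1-K$ to $2-K,\dots,-1$.

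4. Two edges remain, with product $h(1-K)^3h(0)h(1)h(K)$. One of them must carry $h(1-K)$ twice, so it is $\{1-K,0\}$. The other carries $h(1-K)h(1)h(K)$, so it is $\{1-K,K\}$.

The coefficient of this monomial in $\delta_K$ is thus a single complementary minor, up to sign. Its rows are the edges within $I_{K-1}$, the $K-1$ unused edges at $K$, and the $K-1$ unused edges at $1-K$. This minor is block triangular. One diagonal block has determinant $\delta_{K-1}$. The other two have, up to signs, entries $g_k(a)g_k(b)g_k(a+b)$, with $a=K$ or $a=1-K$ fixed and rows indexed by $b$. Different $b$ give different monomials, since the arguments sum to $2(a+b)$. Both determinants are nonzero polynomials by Eq. (3), and hence so is $\delta_K$. ∎

The sign left in Eq. (8) is physical, and it accounts for Theorem 1(b). Multiply $g_k(n)$, and row and column $k$ of $\Gamma(n)$, by $(-1)^n$. This delays the envelope at element $k$ by half a period and leaves $y$ in Eq. (1) unchanged at every drive level. These sign changes preserve measure. A rule that succeeds almost everywhere must therefore, for almost every $g$, succeed with the same waveform for all $2^K$ choices of sign.

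Under those choices the focal field on element $l$ is $e_l\pm o_l$, where $e_l$ and $o_l$ are the contributions of the even and odd tones. If two elements had $(e_l,o_l)\neq(0,0)$, some choice of signs would give both a nonzero field. So $e_l=o_l=0$ on $K-1$ elements. When $K-1\ge L$, Eq. (3) then forces the $L$ even and the $L$ odd amplitudes to vanish. This proves Theorem 1(b). The limit concerns methods with no prior knowledge of $g$; known correlations between tones could help to resolve the signs.

An exact inversion could still be exponentially sensitive to noise, or to the fifth-order terms omitted from the measurement of $T$. Additional tones exclude this. We use the Gaussian model appropriate to strongly overlapping resonances, with tones separated by more than the correlation bandwidth.

**Theorem 2.** *Let the $g_k(n)$ be independent standard complex Gaussians, and let $|\gamma_k|=1$. Run the procedure for the given $K$ with $M=\lfloor N/4\rfloor$ and $r=-M$, using singular vectors for ranges and null spaces. There is an absolute constant $C$ such that, if $N\ge CK\ln^3N$, the following holds with probability at least $1-C/N$. Errors of operator norm at most $\epsilon N$ in each $H_d$, with $\epsilon\le 1/C$, rotate the solution spaces of Eq. (5) by at most $C\epsilon$. If $\epsilon\le N^{-C}$, the recovered $g_k(n)$ have relative errors at most $N^C\epsilon$, up to the factors in Theorem 1.*

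*Proof.* We use the matrix Chernoff bound [17]. Consider independent positive semidefinite matrices of size $\nu$ and norm at most $B$, whose expected sum has its spectrum in $[\kappa,\kappa']$. Their sum has its spectrum in $[\kappa/2,2\kappa']$, except with probability $2\nu e^{-\kappa/(8B)}$.

Condition on $|g_k(n)|^2\le\ell=6\ln N$ for all $n\le 2N$, which fails with probability $O(N^{-4})$. The entries remain independent and circularly symmetric, with a common variance $\sigma^2\in[1/2,1]$. Every application below has $\kappa$ of order $N$ and $B\le2K\ell^2$, so the failure probabilities sum to $O(1/N)$ for large $C$.

The shifts in use satisfy $M\le d\le2M$. Any $M$ consecutive rows of $V_d$ or of $W_d$ are therefore independent, with covariance $\sigma^4I$ and squared norm at most $K\ell^2$. Five such blocks cover all the rows. The Chernoff bound shows that all singular values of $V_d$, $W_d$ and $A_d$ are of order $\sqrt N$, and that the nonzero ones of $H_d$ are of order $N$.

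Next fix the values $g_k(1),\dots,g_k(M)$, and take norms over these tones. The scalar bound gives $M/4\le\|g_k\|^2\le2M$. Put $\alpha_{ak}=g_k(a)\theta_{ak}$, and group the squared residuals of Eq. (6) by the value of $a+b$. The groups are independent quadratic forms in $\alpha$, because $a+b-r>M$ for both offsets. Edges with the same sum are disjoint, so each form has norm at most $2K\ell^2$. By Lagrange's identity, their expected total is

$$\sigma^2\sum_k\left(\|\alpha_{\cdot k}\|^2\|g_k\|^2-|\langle g_k,\alpha_{\cdot k}\rangle|^2\right).$$

On the orthogonal complement of the $K$ true solutions, this has its spectrum in $[M/8,2M]$. The Chernoff bound makes the actual spectrum there of order $N$. Since $\xi_a=A_{a-r}\alpha_a$, the matrix of Eq. (5) has a $K$-dimensional kernel, and its other singular values lie between two positive absolute constants.

By Wedin's theorem [18], a singular subspace moves by at most a constant times the perturbation divided by the spectral gap. Each $U_d$ thus changes by $O(\epsilon)$, after an immaterial unitary change of basis. The matrix of Eq. (5) changes by at most $\sqrt2$ times the largest of these errors. A second use of Wedin's theorem gives the first claim.

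For the second claim, all $|g_k(n)|$ exceed $N^{-2}$ except with probability $O(N^{-2})$. In the original ensemble, each eigenvalue in Eq. (7) is Gaussian in $g_k(1)$ when the other entries are fixed. Its variance is at least $N^{-4}\ell^{-2}$ when those entries obey our bounds. All eigenvalue spacings therefore exceed $N^{-5}$, apart from a further probability $O(N^{-4}\ell^2)$. With orthonormal solution bases, $P$ and $P'$ have singular values of order $1/N$. Every norm, inverse and inverse gap entering Eqs. (7) and (8), with $d=M+1$, is then bounded by a fixed power of $N$. The final product of at most $N$ ratios adds their small relative errors. ∎

Now consider diodes that radiate sum frequencies into the enclosure, as in Refs. [2,3]. Let their quadratic coefficients be $\beta_k\ne0$, and let only the rectified currents be terminated locally. The second harmonic of one diode can then reach another and mix back into the comb. This process is also of third order, and it changes Eq. (2) to

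$$T(m,n,p)=\sum_{k,l}g_k^*(p)\,g_k(s-p)\,\Lambda_{kl}(s)\,g_l(m)\,g_l(n),\qquad s=m+n.\tag{10}$$

Here $\Lambda(s)=\mathrm{diag}(\gamma)+\tfrac12\mathrm{diag}(\beta)\,\Gamma^{(2)}(s)\,\mathrm{diag}(\beta)$, and $\Gamma^{(2)}(s)$ is the unknown coupling at $2\omega_0+s\Delta$. We assume only that each $\Lambda(s)$ is invertible.

**Theorem 3.** *For such diodes and $N\ge3K$, the conclusions of Theorem 1(a) hold for almost every set of transfer functions, if the data $T$ are supplemented by the sum-frequency measurements described below.*

*Proof.* For $2K\le s\le4K$, the comb contains at least $K$ unordered pairs with $m+n=s$. By Eqs. (3) and (10), the data at fixed $s$ have rank $K$ and give the range of $\tilde V_s(p,k)=g_k^*(p)g_k(s-p)$. In Eq. (5), take $M=2K$ and replace $U_{a-r}$ by a basis for the range of $\tilde V_{r-a}$, with $r=4K$ or $4K+1$. The weights in Eq. (6) become $g_k^*(a)g_k^*(b)g_k(r-a-b)$.

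As polynomial variables, $g$ and $g^*$ are independent. The new determinant specializes to $\delta_K$ and is therefore nonzero. Equation (7), with $D_a^*$ in place of $D_a$, again separates the columns. The ratio $\tilde V_{2K+1}(p+1,k)/\tilde V_{2K}(p,k)=g_k^*(p+1)/g_k^*(p)$ is then known up to a constant, which gives $g_k(n)$ up to $\lambda_kz_k^n$. Comparison with the known ratio $\tilde V_{2K+1}(2,k)/\tilde V_{2K+1}(1,k)$ gives $z_k^*/z_k$. We obtain $\hat g_k(n)=\lambda_kt_k^ng_k(n)$, with $t_k$ real and nonzero, and it remains to find $t_k^2$.

Let $b_k(s)$ be the transfer function at $2\omega_0+s\Delta$. The second-harmonic response to the comb is proportional to $\sum_k\beta_kb_k(s)g_k(m)g_k(n)$. Using the same pairs $(m,n)$, a linear solve gives $\hat b_k(s)=\beta_k\lambda_k^{-2}t_k^{-s}b_k(s)$ for $2K\le s\le4K$.

For each $m=1,\dots,2K+1$, now transmit $\omega_m$ together with $2\omega_0+(4K+1-m)\Delta$. The sum frequency is the same for every $m$. Its amplitude is $\sum_kc_kw_k(m)$, where $w_k(m)=g_k(m)b_k(4K+1-m)$, and $c_k\neq0$ is $\beta_k$ times the transfer function at the sum frequency. Fit these amplitudes to

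$$\sum_kc_k'\,\tau_k^m\,\hat g_k(m)\,\hat b_k(4K+1-m),\qquad c'_k\in\mathbb C,\ \tau_k>0.$$

There is an exact fit with $\tau_k=t_k^{-2}$. A fit with any other $\tau$ would require

$$\sum_k(c''_k\eta_k^m-c_k)\,w_k(m)=0\quad\text{for all }m,$$

for some $c''\in\mathbb C^K$ and positive $\eta_k=\tau_kt_k^2$, not all equal to 1. When $\eta_k\ne1$, its bracket vanishes for at most one $m$. Each false fit thus imposes at least $2K$ independent complex conditions on $w$, whereas false fits have only $3K$ real parameters. The $w$ that admit one lie in a semialgebraic set of real codimension at least $K$. Hence $t_k^2$ is determined almost everywhere, and Eq. (9) applies. ∎

The last fit is nonlinear, and we prove only its uniqueness. The separation of the diodes, and the phases needed for time reversal, use linear algebra alone.

These results turn the single link of Ref. [2] into $K$ simultaneous links. The waveform $\sum_ks_kx^{(k)}$ delivers to element $k$ a focal field proportional to its own symbol $s_k$ and independent of all other symbols. One pilot symbol calibrates the constant at each receiver. The nulls hold at the focal time and to linear order in the retransmitted amplitude. No single antenna can silence an element at all times, because every $g_l(n)$ is nonzero. We therefore claim no secrecy against an observer who records the entire waveform.

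In summary, the intermodulation recorded at one antenna contains the separate sona of every nonlinear element in a chaotic enclosure. For cubic elements, two tones per element suffice to extract these sonas, and no blind method on an even comb does better. The elements need not differ, move, switch or be in direct view. Possible uses include selective powering of identical rectennas, addressing of identical nonlinear tags, and separating sources of passive intermodulation. Our stability bound covers cubic elements and uncorrelated tones. The noise sensitivity at $N=2K$, and for harmonically coupled diodes, remains open.

---

[1] C. Draeger and M. Fink, Phys. Rev. Lett. **79**, 407 (1997).

[2] M. Frazier, B. Taddese, T. Antonsen, and S. M. Anlage, Phys. Rev. Lett. **110**, 063902 (2013); arXiv:1207.1667.

[3] M. Frazier, B. Taddese, B. Xiao, T. Antonsen, E. Ott, and S. M. Anlage, Phys. Rev. E **88**, 062910 (2013); S. K. Hong, V. M. Mendez, T. Koch, W. S. Wall, and S. M. Anlage, Phys. Rev. Applied **2**, 044013 (2014).

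[4] S. Roman, R. Gogna, and S. M. Anlage, "Selective collapse of nonlinear time reversed electromagnetic waves," IEEE Wireless Power Transfer Conference (2016).

[5] C. Prada and M. Fink, Wave Motion **20**, 151 (1994); E. Barbieri and M. Meo, Wave Motion **47**, 452 (2010); J. M. Faia, M.S. thesis, Rose-Hulman Institute of Technology (2018).

[6] A. Goïcoechea, J. Hüpfl, S. Rotter, F. Sarrazin, and M. Davy, arXiv:2407.07932.

[7] O. Katz, E. Small, Y. Guan, and Y. Silberberg, Optica **1**, 170 (2014); J. Moon, Y.-C. Cho, S. Kang, M. Jang, and W. Choi, Nat. Phys. **19**, 1709 (2023).

[8] J. Sol, L. Le Magoarou, and P. del Hougne, arXiv:2401.15415; N. Shaibe, J. Erb, and S. M. Anlage, arXiv:2608.19442.

[9] G. Shulkind, G. W. Wornell, and Y. Kochman, "Direction of arrival estimation in MIMO radar systems with nonlinear reflectors," IEEE ICASSP (2016).

[10] K. Usevich, P. Dreesen, and M. Ishteva, arXiv:2109.09584, and references therein.

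[11] N. Boumal, T. Bendory, R. R. Lederman, and A. Singer, arXiv:1710.02590; A. Perry, J. Weed, A. S. Bandeira, P. Rigollet, and A. Singer, arXiv:1707.00943; B. Landa and Y. Shkolnisky, arXiv:1906.00211.

[12] X. Zheng, T. M. Antonsen, and E. Ott, Electromagnetics **26**, 3 (2006); **26**, 37 (2006).

[13] G. Xu, H. Liu, L. Tong, and T. Kailath, IEEE Trans. Signal Process. **43**, 2982 (1995).

[14] S. E. Leurgans, R. T. Ross, and R. B. Abel, SIAM J. Matrix Anal. Appl. **14**, 1064 (1993).

[15] M. Tanter, J.-L. Thomas, and M. Fink, J. Acoust. Soc. Am. **108**, 223 (2000); J. H. Winters, J. Salz, and R. D. Gitlin, IEEE Trans. Commun. **42**, 1740 (1994).

[16] N. White and W. Whiteley, SIAM J. Algebraic Discrete Methods **8**, 1 (1987).

[17] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.1.

[18] P.-Å. Wedin, BIT **12**, 99 (1972).
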